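\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\mm}{\mathfrak{M}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal gradient weighted norm inequalities for linear elliptic equations with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

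\begin{abstract}
The norm of the map $\ff\mapsto\nabla u$ on $L^q_w$ is estimated for the Dirichlet problem $\dv\bA\nabla u=\dv\ff$ in a bounded open set. The bound is explicit in $q$, in the $A_q$ constant of $w$, and in a modulus that records the mean oscillation of $\bA$ and the flatness of the boundary from the outside only. Examples show that it is optimal for every concave modulus, up to constants that depend only on dimension and ellipticity. In particular, with $N=\max\{q[w]_{A_q},\,q'[w]_{A_q}^{1/(q-1)}\}$, the admissible oscillation and flatness are exactly of order $1/N$, and the norm is then of order $N$, as for the Laplacian. The bound of order $N$ holds for all weights when the modulus is a small multiple of $1/\log(1/t)$, which is beyond the Dini class. It can fail for a large multiple.
\end{abstract}

\section{Introduction}

\subsection*{Perspective and description of main results}
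This paper determines the size of the best constant $\mathcal C$ in the inequality
\begin{equation}\label{goal}
\|\nabla u\|_{L^q_w(\Omega)}\le \mathcal C\,\|\ff\|_{L^q_w(\Omega)},\qquad 1<q<\infty,\quad [w]_{A_q}\le M_0,
\end{equation}
for solutions of
\begin{equation}\label{pde}
\dv \bA(x)\nabla u=\dv\ff\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\RR^n$, $n\ge2$, is bounded and open. The matrix $\bA$ is real and measurable, not necessarily symmetric, and
\begin{equation}\label{ell}
\bA(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |\bA(x)\xi|\le\Lambda|\xi|\qquad(x\in\Omega,\ \xi\in\RR^n).
\end{equation}
A weak solution is a function $u\in W^{1,1}_0(\Omega)$ with $\int\bA\nabla u\cdot\nabla\psi=\int\ff\cdot\nabla\psi$ for all $\psi\in C_c^\infty(\Omega)$.

Adimurthi, Mengesha and Phuc \cite[Theorem 2.1]{AMP} proved \eqref{goal} for symmetric $\bA$, assuming that below some scale $\KK$ the mean oscillation of $\bA$ and the Lipschitz constant of $\partial\Omega$ are smaller than a number $\delta$. The dependence of $\delta$ and $\mathcal C$ on $q$ and $M_0$ is not specified there. Qualitative results of the same kind were obtained in \cite{BDS} for continuous coefficients, in \cite{DK} for partially BMO coefficients and Reifenberg flat domains, and in \cite{YYY} for quasiconvex NTA domains. For the unweighted theory in these domains see \cite{BW,JLW}.

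Two quantitative results are closest to ours. For $w\equiv1$, Balci, Byun, Diening and Lee \cite{BBDL}, following \cite{BDGP}, found the sharp order $\delta\approx1/\max\{q,q'\}$ in Lipschitz domains, with an unspecified constant $\mathcal C$. Saari, Wang and Wei \cite{SWW} obtained the sharp growth $\mathcal C\lesssim M_0^{\max\{1,1/(q-1)\}}$ in smooth domains, for coefficients whose mean oscillation at scale $t$ is $O(|\log t|^{-2})$. They point out that for VMO coefficients their method gives no good control of $\mathcal C$ in terms of $M_0$.

Let $\mu(t)$ be the mean oscillation of $\bA$ plus the exterior flatness of $\Omega$ at scales up to $t$ (Definition \ref{modulus}). Let $D=\diam\Omega$ and
\begin{equation}\label{N}
N=N(q,M_0)=\max\big\{qM_0,\ q'M_0^{1/(q-1)}\big\}.
\end{equation}
Our main result, Theorem \ref{main}, is the estimate
\begin{equation}\label{formula}
\mathcal C\le C\sup_{1\le s\le N}\ s\,\exp\Big(C\int_0^{De^{-s}}\Big(\mu(t)-\frac cN\Big)_+\frac{dt}t\Big),
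\end{equation}
where $c$ and $C$ depend only on $n,\lambda,\Lambda$. No assumption is made on $\bA$ and $\Omega$ beyond the finiteness of the right-hand side. Theorem \ref{optimal} gives a lower bound of the same form. There are three main consequences.
\begin{enumerate}
\item The theorem of \cite{AMP} holds with $\delta=c/N$ and $\mathcal C\le C\big(N+(D/\KK)^C\big)$. The orders of $\delta$ and $\mathcal C$ are optimal, jointly in $q$ and $M_0$.
\item The boundary has to be flat from one side only. This covers Reifenberg flat, convex and quasiconvex domains, and also domains with outward cusps, which are not NTA.
\item The bound $\mathcal C\lesssim N$ holds for all $q$ and all $w\in A_q$ if $\limsup_{t\to0}\mu(t)\log(1/t)$ is small enough. It can fail if this limit is finite but large. So the borderline is the log-H\"older condition, not the Dini condition.
\end{enumerate}
We do not optimize the numbers $c$ and $C$. We also do not treat systems, coefficients that are merely measurable in one direction as in \cite{DK}, or the unbounded and degenerate coefficients of \cite{YYY,BBDL}.

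\subsection*{Discussion on the approach}
The central estimate is a reverse H\"older inequality for gradients of solutions of the homogeneous equation. Its constant stays bounded as the exponent $p$ grows, as long as $\mu\le c/p$ (Theorem \ref{RH}). In the interior we obtain it from excess decay and a stopping time argument of Gurov--Reshetnyak type \cite{GR}.

At the boundary we prove that solutions vanish linearly, up to the factor $\exp(C\int\mu\,dt/t)$. Such factors are familiar from pointwise estimates for non-Dini coefficients \cite{Ng,DJ}, and exterior flatness was used for H\"older regularity in \cite{LZ}. The difficulty here is that the normals at consecutive scales need not be close, while the error must be linear in $\mu$. We use an almost monotone quantity that does not involve the normal, and we iterate twice. The passage from boundary decay to integrability of the gradient follows an idea of Shen \cite{Sh}.

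The reverse H\"older inequality gives a sparse bound by the methods of \cite{BK,Le,BFP}; in \cite{SWW} this link was made for \eqref{pde}. We keep track of the constant scale by scale. The reason is that a block of $k$ scales contributes only $(k[w]_{A_2})^{1/2}$ to the norm on $L^2_w$, a variant of the mixed bounds of \cite{HP}. This produces the supremum in \eqref{formula}. Other exponents are reached by extrapolation, as in \cite{Du}. The examples are modelled on those of \cite{Me,JMV}.

\subsection*{Organization of the paper}
Section \ref{s:state} contains the statements, and Section \ref{s:weights} the tools from the theory of weights. In Section \ref{s:reduce} the main theorem is deduced from the reverse H\"older inequality. Sections \ref{s:int} and \ref{s:bdry} give the interior and boundary estimates, which are combined in Section \ref{s:global}. Optimality is proved in Section \ref{s:opt} and uniqueness in Appendix \ref{s:app}.

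\section{Notation and statement of main results}\label{s:state}

\subsection{Notation}
The letters $c,C$ denote positive constants that depend only on $n,\lambda,\Lambda$, and $c_n,C_n$ depend only on $n$. Cubes are parallel to the axes, $\ell(Q)$ is the side length, and $bQ$ is the concentric dilate. We write $\av FQ$ for the mean of $F$ over $Q$, and $\av F{s,Q}=\av{|F|^s}Q^{1/s}$. The maximal operator over cubes is $\mm$, and $d(x)=\dist(x,\partial\Omega)$. Solutions and data are extended by zero outside $\Omega$. For a weight $w$ we put
\[
\|F\|_{L^q_w}^q=\int|F|^qw,\qquad \sigma=w^{1-q'},\qquad [w]_{A_q}=\sup_Q\av wQ\av\sigma Q^{q-1}.
\]
Using balls instead, as in \cite{AMP}, changes $[w]_{A_q}$ by a factor depending on $n$ and $q$.

\begin{definition}\label{modulus}
Let $\mathcal E$ be the set of constant matrices satisfying \eqref{ell}. For $t>0$ let
\[
\mu_{\bA}(t)=\sup_{x\in\overline\Omega,\ 0<\rho\le t}\ \min_{A_0\in\mathcal E}\frac1{|B_\rho|}\int_{\Omega\cap B_\rho(x)}|\bA-A_0|.
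\]
Let $\mu_\Omega(t)$ be the least $\beta\ge0$ such that for all $x\in\partial\Omega$ and $0<\rho\le t$ there is a unit vector $\nu$ with
\[
\Omega\cap B_\rho(x)\subset\{y:(y-x)\cdot\nu>-\beta\rho\}.
\]
Finally, set $\mu=\mu_{\bA}+\mu_\Omega$ and
\[
J(\tau,\ell)=\int_0^\ell(\mu(t)-\tau)_+\frac{dt}t .
\]
\end{definition}

The function $\mu$ is nondecreasing and at most $2\Lambda+1$. Hence $J(\tau,b\ell)\le J(\tau,\ell)+C\log b$ for $b\ge1$, which we use without comment. Following \cite{AMP}, we call $\Omega$ \emph{$(\delta,\KK)$-Lip} if in every ball of radius $\KK$ centered on $\partial\Omega$ it is the region above a graph with Lipschitz constant less than $\delta$. If this holds and $\bA$ is $(\delta,\KK)$-BMO in the sense of \cite{AMP}, then $\mu(t)\le2\delta$ for $t<\KK$. For convex domains $\mu_\Omega=0$.

For $\ff\in L^2$ put $T\ff=\nabla u$, where $u\in W^{1,2}_0(\Omega)$ solves \eqref{pde}. Then $\|T\|_{L^2\to L^2}\le1/\lambda$. The adjoint $T^*$ is the corresponding operator for the transposed matrix, which has the same modulus $\mu$. Let $\mathcal C(q,w)\in[0,\infty]$ be the best constant in $\|T\ff\|_{L^q_w}\le\mathcal C\|\ff\|_{L^q_w}$ for bounded $\ff$ on $\Omega$. We record a duality principle:
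\begin{equation}\label{dual}
\text{replacing }(T,q,w,M_0)\text{ by }(T^*,q',\sigma,M_0^{1/(q-1)})\text{ changes neither }\mathcal C\text{ nor }N .
\end{equation}

\subsection{Statements of main results}

\begin{theorem}\label{main}
There are constants $c,C>0$, depending only on $n,\lambda,\Lambda$, with the following property. Let $\Omega$ be bounded and open with diameter $D$, and let $\bA$ satisfy \eqref{ell}. Let $1<q<\infty$ and $[w]_{A_q}\le M_0$, let $N$ be given by \eqref{N}, and suppose that
\[
K=\sup_{1\le s\le N}s\,\exp\big(CJ(c/N,De^{-s})\big)<\infty .
\]
Then for each $\ff\in L^q_w(\Omega;\RR^n)$ there is exactly one weak solution $u$ of \eqref{pde} with $\nabla u\in L^q_w$. It belongs to $W^{1,p}_0(\Omega)$ for some $p>1$, and
\[
\|\nabla u\|_{L^q_w}\le CK\,\|\ff\|_{L^q_w}.
\]
\end{theorem}

\begin{corollary}\label{cor}
There are $c,C>0$, depending only on $n,\lambda,\Lambda$, such that the following holds for $0<\KK<D$.
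\begin{enumerate}
\item[(a)] If $\mu(\KK)\le c/N$, the conclusions of Theorem \ref{main} hold with
\[
\|\nabla u\|_{L^q_w}\le C\big(N+(D/\KK)^C\big)\|\ff\|_{L^q_w}.
\]
\item[(b)] If $\mu(t)\le c/\log(D/t)$ for $t\le\KK$, they hold for all $q\in(1,\infty)$ and all $w\in A_q$, with
\[
\|\nabla u\|_{L^q_w}\le C(D/\KK)^C\max\{q,q'\}\,[w]_{A_q}^{\max\{1,1/(q-1)\}}\|\ff\|_{L^q_w}.
\]
\end{enumerate}
\end{corollary}

\begin{theorem}\label{optimal}
Let $1<q<\infty$ and $M_0\ge1$. There is a weight $w$ with $[w]_{A_q}\le M_0$ for which the following holds.
\begin{enumerate}
\item[(a)] Let $\varepsilon:(0,\infty)\to[0,\frac14]$ be nondecreasing, with $\varepsilon(t)/t$ nonincreasing. On $\Omega=B_1$ there is a symmetric matrix $\bA$, depending only on $\varepsilon$, such that $\frac34\bI\le\bA\le\frac43\bI$, $\mu\le C_n\varepsilon$, and
\[
\mathcal C(q,w)\ge c_n\sup_{1\le s\le N}s\,\exp\Big(\int_0^{e^{-s}}\Big(\varepsilon(t)-\frac{C_n}N\Big)_+\frac{dt}t\Big).
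\]
\item[(b)] If $C_n/N\le\delta\le c_n$, there is a bounded domain, $(\delta,\KK)$-Lip for some $\KK>0$, on which $\mathcal C(q,w)=\infty$ for $\bA=\bI$.
\end{enumerate}
\end{theorem}

\begin{remark}
Three choices of $\varepsilon$ show that Corollary \ref{cor} is sharp. If $\varepsilon\equiv0$, then $\bA=\bI$ and $\mathcal C\ge c_nN$. For large $N$, the choice $\varepsilon\equiv2C_n/N$ gives $\mathcal C=\infty$. Together with (b), this shows that neither the coefficients nor the boundary allow a threshold of larger order than $1/N$. Finally, let $a>1$, $\varepsilon(t)=a/\log(1/t)$ for $t\le e^{-4a}$, and $\varepsilon(t)=\frac14$ otherwise. Taking $s=1$ gives $\mathcal C\ge c(n,a)N^a$ for $N\ge4a$, with one fixed matrix.
\end{remark}

\section{Preliminaries on weighted norm inequalities}\label{s:weights}

We use three known facts about $w\in A_q$. First, $L^q_w(\Omega)\subset L^p(\Omega)$ for some $p>1$; see \cite[Section 3]{AMP}. Second, by \cite{Bu,HP},
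\begin{equation}\label{buckley}
\|\mm F\|_{L^q_w}\le C_nq'[w]_{A_q}^{1/(q-1)}\|F\|_{L^q_w}.
\end{equation}
Third, if $w\in A_2$, then by \cite[Theorem 2.3]{HP}
\begin{equation}\label{sharpRH}
\av w{1+\epsilon,Q}\le2\av wQ\qquad\text{for all cubes $Q$ and }0\le\epsilon\le c_n/[w]_{A_2}.
\end{equation}
We also need the two weight theorem for positive dyadic operators.

\begin{lemma}[\cite{NTV,Tr}]\label{testing}
Let $\mathcal R$ be a finite subfamily of a dyadic lattice, and let $w,\sigma$ be weights. Suppose that for every cube $R_0$ of the lattice
\[
\int\Big(\sum_{R\in\mathcal R,\,R\subset R_0}\av\sigma R\chi_R\Big)^2w\le\mathcal T^2\sigma(R_0),
\]
and that the same holds with $w$ and $\sigma$ interchanged. Then for $\Phi,\Psi\ge0$,
\[
\sum_{R\in\mathcal R}|R|\av{\Phi\sigma}R\av{\Psi w}R\le C_n\mathcal T\|\Phi\|_{L^2_\sigma}\|\Psi\|_{L^2_w}.
\]
\end{lemma}

A family $\mathcal S$ of dyadic subcubes of a cube is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$.

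\begin{lemma}\label{block}
Let $[w]_{A_2}\le M$, $\sigma=1/w$, $p\ge C_nM$ and $r=p'$. If the cubes of a sparse family $\mathcal S$ have at most $k\le\infty$ different side lengths, then
\[
\sum_{Q\in\mathcal S}|Q|\av \ff{r,3Q}\av \bg{r,3Q}\le C_n\big(M\min\{k,M\}\big)^{1/2}\|\ff\|_{L^2_w}\|\bg\|_{L^2_\sigma}.
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal S$ is finite. The cubes $3Q$ can be distributed among $3^n$ dyadic lattices \cite[Theorem 3.1]{LN}. So it suffices to treat the family $\mathcal R$ of those cubes $R=3Q$ that lie in one lattice. Put $E_R=E_Q$.

Write $|\ff|=\phi\sigma$, so that $\|\phi\|_{L^2_\sigma}=\|\ff\|_{L^2_w}$. Let $1+\epsilon=r/(3-2r)$. For $p\ge4$ we have $\epsilon\le12/p$. H\"older's inequality and \eqref{sharpRH} for $\sigma$ give
\[
\av\ff{r,R}\le\av{\phi^{3/2}\sigma}R^{2/3}\av\sigma{1+\epsilon,R}^{1/3}\le2\av\sigma R\Big(\frac1{\sigma(R)}\int_R\phi^{3/2}\sigma\Big)^{2/3}\le2\av{\Phi\sigma}R .
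\]
Here $\Phi^{3/2}$ is the dyadic maximal function of $\phi^{3/2}$ with respect to $\sigma\,dx$. By Doob's inequality, $\|\Phi\|_{L^2_\sigma}\le4\|\ff\|_{L^2_w}$. In the same way $\av\bg{r,R}\le2\av{\Psi w}R$ with $\|\Psi\|_{L^2_w}\le4\|\bg\|_{L^2_\sigma}$.

It remains to check the hypothesis of Lemma \ref{testing}. With all sums taken over $\mathcal R$,
\[
\int\Big(\sum_{R\subset R_0}\av\sigma R\chi_R\Big)^2w\le2\sum_{R\subset R_0}\av\sigma R\sum_{R'\subset R}\av\sigma{R'}\av w{R'}|R'|\le C_nM\sum_{R\subset R_0}\sigma(R).
\]
The last sum is at most $k\sigma(R_0)$, because cubes of equal size are disjoint. It is also at most $C_nM\sigma(R_0)$, because
\[
\sigma(R)\le M|R|^2/w(R)\le C_nM|E_R|^2/w(E_R)\le C_nM\sigma(E_R).
\]
The other testing condition is symmetric.
\end{proof}

The last tool is Rubio de Francia's extrapolation, with the argument of \cite{Du}.

\begin{lemma}\label{extra}
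Let $1<q<2$, $[w]_{A_q}\le M_0$ and $0\ne F\in L^q_w$. If $\|G\|_{L^2_W}\le K\|F\|_{L^2_W}$ for all weights $W$ with $[W]_{A_2}\le C_nN$, then $\|G\|_{L^q_w}\le2K\|F\|_{L^q_w}$.
\end{lemma}

\begin{proof}
By \eqref{buckley}, the norm of $\mm$ on $L^q_w$ is at most some $b$ with $1\le b\le C_nN$. The function $U=\sum_{k\ge0}(2b)^{-k}\mm^k|F|$ satisfies $|F|\le U$, $\|U\|_{L^q_w}\le2\|F\|_{L^q_w}$ and $\mm U\le2bU$. Put $W=U^{q-2}w$. For every cube $Q$ we have $U\ge\av UQ/(2b)$ on $Q$. This and H\"older's inequality give
\[
\av WQ\le(2b)^{2-q}\av UQ^{q-2}\av wQ,\qquad \av{W^{-1}}Q\le\av UQ^{2-q}\av\sigma Q^{q-1}.
\]
Since $M_0\le N^{q-1}$, it follows that $[W]_{A_2}\le(2b)^{2-q}M_0\le C_nN$. Finally, $\int|F|^2W\le\int|F|^qw$, so
\[
\int|G|^qw\le\Big(\int|G|^2W\Big)^{q/2}\Big(\int U^qw\Big)^{1-q/2}\le(2K)^q\int|F|^qw .\qedhere
\]
\end{proof}

\section{Proof of the main result based on an a priori estimate of reverse H\"older type}\label{s:reduce}

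The following theorem is proved in Sections \ref{s:int}--\ref{s:global}.

\begin{theorem}\label{RH}
There are $c,C>0$ with the following property. Let $2\le p<\infty$, and suppose that $\Theta(\ell)=C\exp\big(CJ(c/p,\ell)\big)$ is finite. If $Q$ is any cube in $\RR^n$ and $u\in W^{1,2}_0(\Omega)$ solves $\dv\bA\nabla u=0$ in $\Omega\cap2Q$, then
\[
\av{\nabla u}{p,Q}\le\Theta(\ell(Q))\av{\nabla u}{2,2Q}.
\]
\end{theorem}

In this section $p\ge4$, $r=p'$, and $\Theta\ge1$ is finite. The theorem applies to $T\ff$ and $T^*\ff$ whenever $\ff=0$ on $2Q$. We shall use Kolmogorov's inequality: if $|\{x\in E:F(x)>\alpha\}|\le A/\alpha$ for all $\alpha>0$, then $\int_EF^{1/2}\le2(A|E|)^{1/2}$.

\begin{lemma}\label{two}
Let $Q$ be a cube, $\Theta=\Theta(\ell(Q))$, and let $\ff$ be bounded on $\Omega$.
\begin{enumerate}
\item[(i)] If $\ff=0$ on $3Q$, then $\av{T\ff}{p,Q}\le C\Theta^7\av{T\ff}{1/2,3Q}$.
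\item[(ii)] If $\ff=0$ outside $Q$, then $\av{T\ff}{1/2,Q}\le C\Theta^2\av\ff{r,Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F=|T\ff|$, and let $S<\infty$ be the supremum of $|P|^2\av F{2,P}$ over all cubes $P$ with $3P\subset3Q$. For such $P$, the cube $2P$ is a union of $6^n$ cubes whose triples lie in $3P$. By Theorem \ref{RH},
\[
|P|^2\av F{p,P}\le\Theta|P|^2\av F{2,2P}\le C\Theta S .
\]
H\"older's inequality gives $\av F{2,P}\le\av F{1/2,P}^{1/7}\av F{4,P}^{6/7}$. Hence
\[
S\le\big(|3Q|^2\av F{1/2,3Q}\big)^{1/7}(C\Theta S)^{6/7},
\]
that is, $S\le C\Theta^6|Q|^2\av F{1/2,3Q}$. Now take $P=Q$ in the first display.

(ii) Let $a=\av\ff{r,Q}$ and $\alpha>a$. Consider the maximal dyadic subcubes $P$ of $Q$ with $\av\ff{r,P}>\alpha$. Let $E$ be their union and $E^*$ the union of the cubes $2P$. Then $\av\ff{r,P}\le2^n\alpha$, and
\[
|E|\le(a/\alpha)^r|Q|,\qquad \|\ff\chi_{Q\setminus E}\|_{L^2}^2\le\alpha^2(a/\alpha)^r|Q|.
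\]
Let $\bg\in L^2$ vanish on $E^*$. Theorem \ref{RH} for $T^*$, the weak type $(1,1)$ bound for $\mm$ and Kolmogorov's inequality give
\begin{align*}
\Big|\int T(\ff\chi_E)\cdot\bg\Big|&\le\sum_P|P|\av\ff{r,P}\av{T^*\bg}{p,P}\le C\Theta\alpha\sum_P|P|\av{T^*\bg}{2,2P}\\
&\le C\Theta\alpha\int_E\big(\mm|T^*\bg|^2\big)^{1/2}\le C\Theta\alpha|E|^{1/2}\|\bg\|_{L^2}.
\end{align*}
Therefore $\int_{\RR^n\setminus E^*}|T\ff|^2\le C\Theta^2\alpha^2(a/\alpha)^r|Q|$. As $|E^*|\le2^n|E|$, we obtain
\[
|\{x\in Q:|T\ff|>\alpha\}|\le C\Theta^2(a/\alpha)|Q|.
\]
This is trivial for $\alpha\le a$, and Kolmogorov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{sparse}
Let $Q_0\supset\Omega$ be a cube of side $D$, and let $\ff,\bg$ be bounded on $\Omega$. There is a sparse family $\mathcal S$ of dyadic subcubes of $Q_0$ such that
\[
\int|T\ff||\bg|\le C\sum_{Q\in\mathcal S}\exp\big(CJ(c/p,\ell(Q))\big)\,|Q|\av\ff{r,3Q}\av\bg{r,3Q}.
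\]
\end{lemma}

\begin{proof}
For a dyadic subcube $Q$ of $Q_0$ put
\[
F=|T(\ff\chi_{3Q})|,\qquad X(Q)=\int_QF|\bg|,\qquad a=\av\ff{r,3Q},\qquad\Theta=\Theta(3\ell(Q)).
\]
By Lemma \ref{two}(ii), $\av F{1/2,3Q}\le C\Theta^2a$. Let $\mathcal P(Q)$ consist of the maximal dyadic subcubes $P$ of $Q$ for which
\[
\av\ff{r,3P}>K_1a\qquad\text{or}\qquad\av F{1/2,3P}>K_1\Theta^2a .
\]
The weak type bound for $\mm$, applied to $|\ff|^r\chi_{3Q}$ and $F^{1/2}\chi_{3Q}$, shows that these cubes have total measure at most $|Q|/2$ if $K_1=K_1(n,\lambda,\Lambda)$ is large. Almost everywhere on the rest of $Q$ we have $F\le K_1\Theta^2a$. By maximality, $\av\ff{r,3P}\le Ca$ and $\av F{1/2,3P}\le C\Theta^2a$ for $P\in\mathcal P(Q)$. Both parts of Lemma \ref{two} now give
\[
\av{T(\ff\chi_{3Q\setminus3P})}{p,P}\le C\Theta^7\big(\av F{1/2,3P}+\av{T(\ff\chi_{3P})}{1/2,3P}\big)\le C\Theta^9a .
\]
Since $\sum_P|P|\av\bg{r,P}\le|Q|\av\bg{r,Q}$, H\"older's inequality yields
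\[
X(Q)\le C\Theta^9|Q|\av\ff{r,3Q}\av\bg{r,3Q}+\sum_{P\in\mathcal P(Q)}X(P).
\]
We iterate this, starting from $X(Q_0)=\int|T\ff||\bg|$. The selected cubes form a sparse family. The $L^2$ bound gives $X(P)\le C|P|\|\ff\|_\infty\|\bg\|_\infty$, and the $k$th generation has measure at most $2^{-k}|Q_0|$. So the remainder tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: $q=2$.} We claim that $[w]_{A_2}\le M$ implies
\begin{equation}\label{q2}
\mathcal C(2,w)\le C\sup_{1\le s\le M}s\exp\big(CJ(c/M,De^{-s})\big).
\end{equation}
Take $p=C_nM\ge4$ as in Lemma \ref{block}, and let $\mathcal S$ be the family from Lemma \ref{sparse}. Let $2^m\le M<2^{m+1}$ and $s(Q)=1+\log(D/\ell(Q))$. Split $\mathcal S$ into
\[
\mathcal S_j=\{Q:2^j\le s(Q)<2^{j+1}\}\quad(0\le j<m),\qquad \mathcal S_m=\{Q:s(Q)\ge2^m\}.
\]
For $j<m$ the cubes of $\mathcal S_j$ have at most $C2^j$ side lengths, and for $j=m$ we have $M\le2^{j+1}$. Put $E(s)=\exp\big(CJ(c/p,De^{-s})\big)$, with the constants of Lemma \ref{sparse}. On $\mathcal S_j$ the exponential factor in that lemma is at most $CE(2^j)$. Lemma \ref{block} and duality give
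\[
\mathcal C(2,w)\le C\sum_{j=0}^m(2^jM)^{1/2}E(2^j).
\]
Let $K_0=\sup_{1\le s\le M}sE(s)^4$. Then $K_0\ge M$ and $E(2^j)\le(2^{-j}K_0)^{1/4}$. So the sum is at most $CM^{3/4}K_0^{1/4}\le CK_0$, which proves \eqref{q2}.

\emph{Step 2: all $q$.} By \eqref{dual} we may assume $q\le2$. Apply \eqref{q2} with $M=C_nN$, and then Lemma \ref{extra} if $q<2$. The values $s\in[N,C_nN]$ contribute to the supremum at most $C_n$ times what $s=N$ does. After renaming constants, $\mathcal C(q,w)\le CK$. The same bound holds for $T^*$ on $L^{q'}_\sigma$.

\emph{Step 3: general data.} Let bounded fields $\ff_k$ converge to $\ff$ in $L^q_w$. By Step 2, the gradients of the corresponding solutions $u_k\in W^{1,2}_0(\Omega)$ form a Cauchy sequence in $L^q_w$. Hence $u_k$ converges in $W^{1,p}_0(\Omega)$ for some $p\in(1,2]$. The limit is a weak solution and satisfies the estimate. Uniqueness is proved in Appendix \ref{s:app}.
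\end{proof}

\section{Local interior estimates}\label{s:int}

\begin{theorem}\label{interior}
There is $c_1>0$ with the following property. Let $2\le p<\infty$, let $3Q_0\subset\Omega$, and suppose that $J=J(c_1/p,\ell(Q_0))$ is finite. If $u\in W^{1,2}(3Q_0)$ solves $\dv\bA\nabla u=0$ in $3Q_0$, then
\[
\av{\nabla u}{p,Q_0}\le Ce^{CJ}\av{\nabla u}{2,3Q_0}.
\]
\end{theorem}

For cubes $Q\subset Q_0$ put
\[
m_Q=\av{\nabla u}Q,\qquad\phi_Q=\av{\nabla u-m_Q}{2,3Q},\qquad\mu_Q=\mu(\sqrt n\,\ell(Q)).
\]

\begin{lemma}\label{excess}
There are $\kappa\in\{\frac14,\frac18,\dots\}$ and $C_1\ge1$, depending only on $n,\lambda,\Lambda$, such that the quantity $\Gamma_Q=|m_Q|+2C_1\phi_Q$ satisfies
\begin{equation}\label{rec}
\phi_P\le\tfrac12\phi_Q+C_1\mu_Q\Gamma_Q,\qquad\Gamma_P\le(1+2C_1^2\mu_Q)\Gamma_Q
\end{equation}
whenever $P\subset Q\subset Q_0$ and $\ell(P)=\kappa\ell(Q)$.
\end{lemma}

\begin{proof}
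Let $A_0=\av{\bA}{2Q}$ and $G=|m_Q|+\phi_Q$. Let $h\in u+W^{1,2}_0(2Q)$ solve $\dv A_0\nabla h=0$. By Meyers' estimate \cite{Me}, $\av{\nabla u}{s,2Q}\le CG$ for some $s=s(n,\lambda,\Lambda)>2$. The mean oscillation of $\bA$ on every subcube of $2Q$ is at most $C\mu_Q$. So the John--Nirenberg inequality gives $\av{\bA-A_0}{2s/(s-2),2Q}\le C\mu_Q$. By the energy estimate and H\"older's inequality,
\[
\av{\nabla u-\nabla h}{2,2Q}\le C\av{(\bA-A_0)\nabla u}{2,2Q}\le C\mu_QG .
\]
The components of $\nabla h-m_Q$ solve an equation with constant coefficients. Thus on $\frac32Q\supset3P$,
\[
\ell(Q)|\nabla^2h|\le C\av{\nabla h-m_Q}{2,2Q}\le C(\phi_Q+\mu_QG).
\]
Since $\phi_P\le C\av{\nabla u-\xi}{2,3P}$ for every constant vector $\xi$, we find $\phi_P\le C\kappa\phi_Q+C\kappa^{-n/2}\mu_QG$. Fix $\kappa$ with $C\kappa\le\frac12$. For large $C_1$ we then have
\[
\phi_P\le\tfrac12\phi_Q+C_1\mu_QG,\qquad|m_P-m_Q|\le C_1\phi_Q .
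\]
These two inequalities and $G\le\Gamma_Q$ give \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
Let $\mathcal D_k$ be the partition of $Q_0$ into cubes of side $\kappa^k\ell(Q_0)$. All cubes in this proof belong to some $\mathcal D_k$. Put $\delta=2c_1/p$, where $c_1$ is small and will be fixed below.

\emph{Step 1.} We show that $\mu_{Q_0}\le\delta$ implies $\av{\nabla u}{p,Q_0}\le C\Gamma_{Q_0}$. Let
\[
S_Q=\max\{\Gamma_{Q'}:Q\subset Q'\subset Q_0\}.
\]
Iterating the first inequality in \eqref{rec} gives $\phi_Q\le(2^{-k}+2C_1\delta)S_Q$ for $Q\in\mathcal D_k$. Let $k_1$ be the least integer with $2^{-k_1}\le\delta$. Then
\begin{equation}\label{small}
\phi_Q\le3C_1\delta S_Q\qquad(Q\in\mathcal D_k,\ k\ge k_1).
\end{equation}
By the second inequality in \eqref{rec}, $S_Q\le(1+2C_1^2\delta)^{k_1}\Gamma_{Q_0}\le C\Gamma_{Q_0}$ for $Q\in\mathcal D_{k_1}$.

Fix $Q\in\mathcal D_k$ with $k\ge k_1$. By \eqref{small}, $\av{\nabla u-m_Q}{1,Q}\le C_2\delta S_Q$. Select the maximal $P\subset Q$ with $\av{\nabla u-m_Q}{1,P}>2C_2\delta S_Q$. Their total measure is at most $|Q|/2$. Outside them, $|\nabla u|\le(1+2C_2\delta)S_Q$ a.e.\ in $Q$. If $P$ is selected and $P\subset P'\subset Q$, then $|m_{P'}-m_Q|\le2\kappa^{-n}C_2\delta S_Q$ by maximality. Together with \eqref{small} for $P'$, this gives
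\[
S_P\le(1+2\kappa^{-n}C_2\delta)S_Q+6C_1^2\delta S_P .
\]
If $6C_1^2\delta\le\frac12$, it follows that $S_P\le(1+C_3\delta)S_Q$ for a constant $C_3\ge2C_2$. Repeating the selection inside each $P$, we obtain
\[
|\{x\in Q:|\nabla u|>(1+C_3\delta)^jS_Q\}|\le2^{-j}|Q|,\qquad j\ge1 .
\]
Choose $c_1$ so small that $(1+C_3\delta)^p\le e^{2C_3c_1}\le\frac32$. Then
\[
\av{|\nabla u|^p}Q\le S_Q^p\sum_{j\ge1}(3/2)^j2^{1-j}=6S_Q^p .
\]
Summing over $Q\in\mathcal D_{k_1}$ completes Step 1.

\emph{Step 2.} Let $\mu_j$ be the common value of $\mu_Q$ on $\mathcal D_j$. As $J<\infty$, there is a least $k$ with $\mu_k\le\delta$. For $j<k$ we have $\mu_j\le2(\mu_j-c_1/p)_+$. Since $\mu$ is monotone and bounded, $\sum_{j<k}\mu_j\le C+CJ$. By \eqref{rec},
\[
\Gamma_Q\le Ce^{CJ}\Gamma_{Q_0}\le Ce^{CJ}\av{\nabla u}{2,3Q_0}\qquad(Q\in\mathcal D_k).
\]
Now apply Step 1 to each $Q\in\mathcal D_k$ in place of $Q_0$, and sum.
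\end{proof}

\section{Local boundary estimates}\label{s:bdry}

Suppose that $u\in W^{1,2}_0(\Omega)$ solves $\dv\bA\nabla u=0$ in $\Omega\cap B$, where $B$ is a ball. Extend $\bA$ by $\lambda\bI$ outside $\Omega$. Then $v=|u|$ is a subsolution in $B$:
\begin{equation}\label{sub}
\int\bA\nabla v\cdot\nabla\psi\le0\qquad\text{for }0\le\psi\in W^{1,2}_0(B).
\end{equation}
For smooth $\psi$, this follows by testing the equation with $\psi u(u^2+\epsilon^2)^{-1/2}$ and letting $\epsilon\to0$. The general case follows by density. By the De Giorgi--Moser theory \cite[Theorems 8.17 and 8.22]{GT}, $u$ is continuous in $\Omega\cap B$, and
\begin{equation}\label{moser}
\sup_{B_\rho(x)}v\le C\av v{2,B_{2\rho}(x)}\qquad\text{if }B_{2\rho}(x)\subset B .
\end{equation}
Put $V(x,\rho)=\rho^{-1}\sup_{B_\rho(x)}v$.

\begin{theorem}\label{decay}
Let $x_0\in\partial\Omega$, and let $u\in W^{1,2}_0(\Omega)$ solve $\dv\bA\nabla u=0$ in $\Omega\cap B_R(x_0)$. Then
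\[
V(x_0,\rho)\le C\exp\Big(C_4\int_\rho^R\mu(t)\frac{dt}t\Big)V(x_0,R),\qquad0<\rho\le R,
\]
where $C$ and $C_4$ depend only on $n,\lambda,\Lambda$.
\end{theorem}

\subsection{An almost monotone quantity for subsolutions supported in a half space}
Fix a smooth function $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[\frac34,\infty)$.

\begin{lemma}\label{model}
Let $0\le v\in W^{1,2}(B_1)\cap L^\infty(B_1)$ be a subsolution for a bounded, uniformly elliptic matrix $\tilde A$. Suppose that $v=0$ on $\{y_n<\epsilon\}$ for some $\epsilon>0$. Then
\[
2^{n+2}\int v^2\eta(2|y|)\,dy\le\int v^2\eta(|y|)\,dy+C\int_{B_1}|\tilde A-\bI|\frac{v^2}{y_n^2}\,dy,
\]
where $C$ depends only on $n$ and the ellipticity constants of $\tilde A$.
\end{lemma}

\begin{proof}
Define the radial function
\[
\varphi(y)=\int_{|y|}^\infty s^{-n-1}\int_s^{2s}t^{n+1}\eta(t)\,dt\,ds .
\]
Near the origin it is a quadratic polynomial. Thus $0\le\varphi\in C_c^\infty(B_1)$, and in particular $|\nabla\varphi|^2\le C\varphi$. Denoting radial derivatives by primes, we have
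\begin{equation}\label{phi}
-\Delta\varphi-\frac{2\partial_n\varphi}{y_n}=-\varphi''-\frac{n+1}{|y|}\varphi'=2^{n+2}\eta(2|y|)-\eta(|y|).
\end{equation}
Write $v=y_n\zeta$, $X=y_n\nabla\zeta$ and $E=\tilde A-\bI$. Then $0\le v\le\zeta$, $\nabla v=\zeta e_n+X$, and $|\nabla v|^2-|X|^2=\partial_n(y_n\zeta^2)$. Consequently,
\begin{align*}
\tilde A\nabla v\cdot\nabla v&\ge\tilde AX\cdot X+\partial_n(y_n\zeta^2)-|E|(\zeta^2+2\zeta|X|),\\
v\,\tilde A\nabla v\cdot\nabla\varphi&\ge\tfrac12\nabla(v^2)\cdot\nabla\varphi-|E|(\zeta^2+\zeta|X|)|\nabla\varphi| .
\end{align*}
Multiply the first line by $\varphi$, add the second, and integrate. The left-hand side becomes $\int\tilde A\nabla v\cdot\nabla(\varphi v)\le0$. By Young's inequality, $|\nabla\varphi|^2\le C\varphi$ and $|E|\le C$, the terms containing $\zeta|X|$ are at most $\varphi\tilde AX\cdot X+C|E|\zeta^2$ in absolute value. Therefore
\[
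\int\varphi\,\partial_n(y_n\zeta^2)+\tfrac12\int\nabla(v^2)\cdot\nabla\varphi\le C\int_{B_1}|E|\zeta^2 .
\]
Integration by parts turns the left-hand side into $-\frac12\int v^2(\Delta\varphi+2\partial_n\varphi/y_n)$. The lemma now follows from \eqref{phi}.
\end{proof}

\subsection{Estimates near a boundary that is flat from the outside}
Let $u$ be as in Theorem \ref{decay}. We take $x_0=0$, write $V(\rho)=V(0,\rho)$, and assume $V(R)<\infty$. For $A_0\in\mathcal E$ with symmetric part $A_0^{\rm s}$, let $L=\Lambda^{1/2}(A_0^{\rm s})^{-1/2}$. Its eigenvalues lie in $[1,(\Lambda/\lambda)^{1/2}]$, and it is a Lipschitz function of $A_0$. Define
\[
H(\rho,A_0,z)=\rho^{-n-2}\int v(x)^2\,\eta\big(|L(x-z)|/\rho\big)\,dx .
\]
For $k\ge1$ let $\rho_k=2^{-k}R$ and $\mu_k=\mu(2\rho_k)$. Choose $A_k\in\mathcal E$ with
\[
\int_{\Omega\cap B_{2\rho_k}}|\bA-A_k|\le\mu_k|B_{2\rho_k}|,
\]
and put $H_k=H(\rho_k,A_k,0)$. Fix an integer $m$ with $2^m\ge16(\Lambda/\lambda)^{1/2}$. By the definition of $H_k$ and \eqref{moser},
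\begin{equation}\label{HV}
H_k\le CV(\rho_k)^2\quad(k\ge1),\qquad V(4\rho_k)^2\le CH_{k-m}\quad(k>m).
\end{equation}

\begin{lemma}\label{step}
Let $k>m$, $\rho=\rho_k$, and let $\epsilon>0$ satisfy $\mu_k\le\epsilon\le\frac18$. Let $\nu$ be a unit vector with $\Omega\cap B_{2\rho}\subset\{x\cdot\nu>-2\mu_k\rho\}$. Put $z=-4\epsilon\rho\nu$ and $\xi(x)=(x-z)\cdot\nu$. Then $\xi>2\epsilon\rho$ on $\Omega\cap B_{2\rho}$, and
\[
H_{k+1}\le H_k+C\epsilon V(2\rho)^2+C\mu_k\sup_{\Omega\cap B_\rho(z)}(v/\xi)^2 .
\]
\end{lemma}

\begin{proof}
The first claim is immediate. Note also that $B_\rho(z)\subset B_{2\rho}$.

Let $L$ correspond to $A_k$. Let $O$ be an orthogonal matrix taking $L^{-1}\nu/|L^{-1}\nu|$ to $e_n$, and put $y=OL(x-z)/\rho$. The ball $\{|y|<1\}$ corresponds to a subset of $B_\rho(z)$. On its intersection with $\Omega$ we have $y_n=\xi/(\rho|L^{-1}\nu|)\ge\xi/\rho$. Subtracting a constant antisymmetric matrix from $\bA$ does not affect \eqref{sub}. So in the variable $y$, the function $v$ is a subsolution for
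\[
\tilde A=\bI+\Lambda^{-1}OL(\bA-A_k)LO^T,
\]
whose ellipticity constants depend only on $\lambda,\Lambda$. Lemma \ref{model} gives
\[
H(\rho/2,A_k,z)\le H(\rho,A_k,z)+C\rho^{-n}\int_{\Omega\cap B_\rho(z)}|\bA-A_k|\frac{v^2}{\xi^2}.
\]
The last term is at most $C\mu_k\sup(v/\xi)^2$.

Since $\eta$ is Lipschitz, replacing $z$ by $0$ changes each of the two values of $H$ by at most $C\epsilon V(2\rho)^2$. Next, the choice of $A_k$ and $A_{k+1}$ implies $|A_k-A_{k+1}|\,|\Omega\cap B_\rho|\le C\mu_k\rho^n$. As $v$ vanishes outside $\Omega$,
\[
|H_{k+1}-H(\rho/2,A_k,0)|\le C|A_k-A_{k+1}|\frac{|\Omega\cap B_\rho|}{\rho^n}V(2\rho)^2\le C\epsilon V(2\rho)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Suppose that for some $\theta\in\{\frac13,1\}$ we know that
\begin{equation}\label{theta}
H_{k+1}\le H_k+C\mu_k^\theta V(4\rho_k)^2\qquad(k>m).
\end{equation}
By \eqref{HV}, the numbers $H_k^*=\max_{1\le j\le k}H_j$ then satisfy $H^*_{m+1}\le CV(R)^2$ and $H_{k+1}^*\le(1+C\mu_k^\theta)H_k^*$ for $k>m$. We also have $\mu_k^\theta\log2\le\int_{2\rho_k}^{4\rho_k}\mu^\theta\,dt/t$. Using \eqref{HV} again, and the inequality $V(\rho')\le(\rho''/\rho')V(\rho'')$ for $\rho'\le\rho''$, we conclude that
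\begin{equation}\label{thetadecay}
V(\rho)\le C\exp\Big(C\int_\rho^R\mu(t)^\theta\frac{dt}t\Big)V(R),\qquad0<\rho\le R .
\end{equation}
If $\mu_k>8^{-3}$, then \eqref{theta} follows from \eqref{HV}. If $\mu_k=0$, it follows from Lemma \ref{step} by letting $\epsilon\to0$. So in proving \eqref{theta} we may assume $0<\mu_k\le8^{-3}$. Write $\rho=\rho_k$.

\emph{First iteration.} In Lemma \ref{step} we have $v/\xi\le V(2\rho)/\epsilon$. The choice $\epsilon=\mu_k^{1/3}$ gives \eqref{theta} with $\theta=\frac13$. Hence \eqref{thetadecay} holds with $\theta=\frac13$, for every boundary point and every ball centered there in which $u$ solves the homogeneous equation.

\emph{Second iteration.} Now take $\epsilon=\mu_k$. Let $x\in\Omega\cap B_\rho(z)$ and $\xi=\xi(x)$, so that $2\mu_k\rho<\xi<\rho$. The point $x-\xi\nu$ lies in $B_\rho(z)$, and it is not in $\Omega$ because the function $\xi(\cdot)$ vanishes there. So there is $\bar x\in\partial\Omega\cap B_\rho(z)$ with $|x-\bar x|\le\xi$. We apply the result of the first iteration in $B_{2\rho}(\bar x)\subset B_{4\rho}$ and obtain
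\[
\frac{v(x)}\xi\le2V(\bar x,2\xi)\le C\Big(\frac\rho\xi\Big)^{C\mu_k^{1/3}}V(\bar x,2\rho)\le C\mu_k^{-C\mu_k^{1/3}}V(4\rho)\le CV(4\rho).
\]
Lemma \ref{step} now gives \eqref{theta} with $\theta=1$. Then \eqref{thetadecay} is the assertion of the theorem.
\end{proof}

\section{Global gradient estimates}\label{s:global}

If $\mu(\rho)\le\frac12$ and $x\in\partial\Omega$, then by Definition \ref{modulus}
\begin{equation}\label{cork}
B_\rho(x)\text{ contains a ball of radius $\rho/4$ that is disjoint from }\overline\Omega .
\end{equation}
This has the following standard consequence.

\begin{lemma}\label{porous}
There is $\gamma=\gamma(n)>0$ such that $\int_{Q\cap\Omega}(\ell(Q)/d)^\gamma\le C_n|Q|$ for every cube $Q$ with $\mu(\ell(Q))\le\frac12$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(Q)$. If $P$ is a cube of side at most $\ell$, then either $\frac12P$ misses $\partial\Omega$, or \eqref{cork} applies at a point of $\frac12P$ with $\rho=\ell(P)/4$. So for a suitable integer $b=b(n)$, at least one of the $b^n$ congruent closed subcubes of $P$ misses $\partial\Omega$. Iterating this in the $3^n$ cubes of side $\ell$ that make up $3Q$, we get
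\[
|\{x\in Q:d(x)<b^{-k}\ell\}|\le9^n(1-b^{-n})^k|Q|.
\]
Any $\gamma>0$ with $b^\gamma(1-b^{-n})<1$ will do.
\end{proof}

\subsection{Proof of Theorem \ref{RH}}
Let $c=\min\{c_1,\gamma/C_4,\frac12\}$, $\tau=c/p\le\frac14$ and $J=J(\tau,\ell(Q))$. Put $t_0=\ell(Q)e^{-4J-1}$. Then $\mu(t_0)\le\frac12$, since otherwise $J\ge\frac14(4J+1)$.

Divide $Q$ into congruent cubes $P$ of diameter $a$, with $c_nt_0\le14a\le t_0$. If $x_P$ is the center of $P$, the ball $B=B_{14a}(x_P)$ lies in $2Q$. Put $Y=\av{\nabla u}{2,B}$. Then $Y\le Ce^{2nJ}\av{\nabla u}{2,2Q}$, so it suffices to prove
\begin{equation}\label{local}
\av{\nabla u}{p,P}\le Ce^{CJ}Y .
\end{equation}
If the closure of $3P$ misses $\partial\Omega$, this is trivial or follows from Theorem \ref{interior}. So assume that it contains a boundary point. By \eqref{cork}, $u$ vanishes on a ball of radius $a/4$ in $B$. Hence \eqref{moser} and Poincar\'e's inequality give
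\begin{equation}\label{supu}
\sup_{B_{7a}(x_P)}|u|\le C\av u{2,B}\le CaY .
\end{equation}

Take a Whitney decomposition of $\Omega$ into cubes $W$ such that $d_W=\dist(W,\partial\Omega)$ satisfies $4\diam W\le d_W\le20\diam W$. Let $W$ meet $P$, and let $\bar x\in\partial\Omega$ be a point nearest to $W$. Then
\[
d_W\le2a,\qquad 4W\subset\Omega\cap B_{2d_W}(\bar x),\qquad B_{4a}(\bar x)\subset B_{7a}(x_P).
\]
We apply Theorem \ref{interior} and Caccioppoli's inequality, and then Theorem \ref{decay} together with \eqref{supu}. Since $\int_{2d_W}^{4a}\mu\,dt/t\le J+\tau\log(2a/d_W)$, we obtain
\[
\av{\nabla u}{p,W}\le Ce^{CJ}\av{\nabla u}{2,3W}\le Ce^{CJ}V(\bar x,2d_W)\le Ce^{CJ}(2a/d_W)^{C_4\tau}Y .
\]
Now $C_4\tau p\le\gamma$, and $d\le2d_W$ on $W$. All these cubes $W$ lie in the cube of side $2a$ centered at $x_P$. By Lemma \ref{porous},
\[
\int_P|\nabla u|^p\le(Ce^{CJ}Y)^p\sum_W|W|(2a/d_W)^\gamma\le C_n(Ce^{CJ}Y)^p|P| .
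\]
This is \eqref{local}.\qed

\subsection{Proof of Corollary \ref{cor}}
Let $c,C$ be the constants of Theorem \ref{main}. Put $L=\log(D/\KK)$ and $C'=\max\{1,(2\Lambda+1)C\}$.

(a) If $\mu(\KK)\le c/N$, then $CJ(c/N,De^{-s})\le C'(L-s)_+$. For $1\le s\le N$ we have $se^{C'(L-s)_+}\le\max\{N,e^{C'L}\}$. Hence $K\le N+(D/\KK)^{C'}$.

(b) Suppose that $\mu(t)\le c'/\log(D/t)$ for $t\le\KK$, where $c'=\min\{c,1/C\}$. Then $\mu(t)\le c/N$ when $t\le\min\{\KK,De^{-N}\}$. For $1\le s\le N$ it follows that
\[
CJ(c/N,De^{-s})\le\log(N/s)+C'L .
\]
Hence $K\le(D/\KK)^{C'}N$. Now take $M_0=[w]_{A_q}$.\qed

\section{Optimality of the estimates}\label{s:opt}

We prove Theorem \ref{optimal}. The matrices are symmetric, so by \eqref{dual} we may assume $q\ge2$. Then $N=qM_0$.

For $0<\beta\le n$ the weight $w=|x|^{\beta-n}$ satisfies $\av wQ\le(C_0n/\beta)\inf_Qw$ on every cube, with $C_0=C_0(n)\ge1$. Indeed, $w$ is comparable to a constant on cubes with $\dist(0,Q)\ge\ell(Q)$, and on the other cubes we integrate over a ball centered at $0$. We fix
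\[
\beta=n\min\{1,C_0/M_0\}.
\]
Then $[w]_{A_q}\le M_0$ (note that $w\equiv1$ if $\beta=n$), and
\begin{equation}\label{beta}
\beta/q\le nC_0/N .
\end{equation}

\subsection{Proof of Theorem \ref{optimal}(a)}
Write $r=|x|$, $\theta=x/r$ and $\mathbf t=e_1-\theta_1\theta$. Define
\[
\bA=\frac{\theta\otimes\theta}{1-\varepsilon(r)}+\Big(1-\frac{\varepsilon(r)}{n-1}\Big)(\bI-\theta\otimes\theta),\qquad h(r)=\exp\int_r^1\varepsilon(t)\frac{dt}t .
\]
Clearly $\frac34\bI\le\bA\le\frac43\bI$. The assumptions on $\varepsilon$ give $0\le\varepsilon'\le\varepsilon/r$ a.e. Thus $|\bA-\bI|\le2\varepsilon(r)$ and $|\nabla\bA|\le C_n\varepsilon(r)/r$. We use the first bound on balls $B_\rho(x)$ with $|x|\le2\rho$ and the second on the other balls. It follows that the oscillation of $\bA$ on any ball of radius $\rho$ is at most $C_n\varepsilon(\rho)$. As $B_1$ is convex, $\mu\le C_n\varepsilon$.

Let $1\le s\le N$, $\rho=e^{-s}$ and $g(r)=\min\{s,\log(1/r)\}$. Put
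\[
u=g(r)h(r)x_1,\qquad\ff=rg'h\Big(\frac{\theta_1\theta}{1-\varepsilon}-\frac{\mathbf t}{n-1}\Big).
\]
Since $h\le r^{-1/4}$, we have $u\in W^{1,2}_0(B_1)$. From $rh'=-\varepsilon h$ we compute
\begin{align*}
\nabla u&=gh\,\mathbf t+\big((1-\varepsilon)gh+rg'h\big)\theta_1\theta,\\
\bA\nabla u-\ff&=\frac{(n-1-\varepsilon)gh+rg'h}{n-1}\,\mathbf t+gh\,\theta_1\theta .
\end{align*}
Away from the origin we have, in the sense of distributions,
\[
\dv(a\mathbf t)=-(n-1)\frac ar\theta_1,\qquad\dv(b\,\theta_1\theta)=\Big(b'+(n-1)\frac br\Big)\theta_1,
\]
for locally bounded $a=a(r)$ and locally Lipschitz $b=b(r)$. Hence
\[
\dv(\bA\nabla u-\ff)=(\varepsilon h+rh')\,g\,\theta_1/r=0 .
\]
The origin is removable because the field is $O(r^{-1/4})$. Thus $T\ff=\nabla u$.

Let $\varkappa$ be the area of the unit sphere. The field $\ff$ vanishes on $B_\rho$, and $|\ff|\le\frac43h(\rho)$. Also $w\le r^{-n}$ on $B_1$. Therefore
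\[
\|\ff\|_{L^q_w}\le\tfrac43h(\rho)(\varkappa s)^{1/q}.
\]
For $0<t\le\rho$ we have $|\nabla u|\ge sh(t)|\mathbf t|$ on $B_t$. The $L^q$ mean of $|\mathbf t|$ over spheres is at least its $L^1$ mean, so
\[
\|\nabla u\|_{L^q_w}\ge c_ns\,h(t)(\varkappa t^\beta/\beta)^{1/q}.
\]
Dividing, we get
\[
\mathcal C(q,w)\ge c_ns\,(s\beta)^{-1/q}e^{-s\beta/q}\exp\int_t^\rho\Big(\varepsilon(r)-\frac\beta q\Big)\frac{dr}r .
\]
By \eqref{beta}, $s\beta\le nC_0q$, so $(s\beta)^{-1/q}e^{-s\beta/q}\ge c_n$. Since $\varepsilon$ is nondecreasing, the supremum of the integral over $t\in(0,\rho]$ equals $\int_0^\rho(\varepsilon-\beta/q)_+\,dr/r$. Another use of \eqref{beta} completes the proof.\qed

\subsection{Proof of Theorem \ref{optimal}(b)}
Fix a bounded smooth domain $U$ with $U\cap B_4=\{x_n>0\}\cap B_4$. Fix also a cutoff $0\le\zeta\le1$ in $C_c^\infty(\{|x'|<2\})$, equal to $1$ for $|x'|\le1$. Inside $B_4$ replace $U$ by the region $\{x_n>-\delta'|x_1|\zeta(x')\}$, where $\delta'=c_n\delta$. For small $c_n$ the resulting domain $\Omega$ is $(\delta,\KK)$-Lip once $\KK$ is small enough.

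In $B_1$ the domain is a wedge of opening $\pi/\alpha$, where $\alpha=\pi/(\pi+2\arctan\delta')$. Let $(\varrho,\vartheta)$ be polar coordinates in the $(x_1,x_n)$ plane, with $\vartheta$ measured from one face. The function $u_0=\varrho^\alpha\sin(\alpha\vartheta)$ is harmonic in the wedge and vanishes on both faces. We extend it by zero. Let $\psi\in C_c^\infty(B_1)$ equal $1$ near $0$. Then $u=\psi u_0\in W^{1,2}_0(\Omega)$, and $\Delta u=\dv\ff$ in $\Omega$ for the bounded field
\[
\ff=2u_0\nabla\psi-e_1\int_{-\infty}^{x_1}(u_0\Delta\psi)(t,x_2,\dots,x_n)\,dt .
\]
Near the origin, $|\nabla u|=\alpha\varrho^{\alpha-1}\ge\alpha|x|^{\alpha-1}$ in $\Omega$. So $\nabla u\notin L^q_w$ when $1-\alpha\ge\beta/q$. As $1-\alpha\ge c_n\delta$, \eqref{beta} shows that this is the case when $\delta\ge C_n/N$.\qed

\appendix
\section{Uniqueness of very weak solutions}\label{s:app}

Under the hypotheses of Theorem \ref{main}, where we may take $c\le\frac12$, the finiteness of $K$ gives $t_0>0$ with $\mu(t_0)\le\frac12$.

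\begin{lemma}\label{dense}
Let $w\in A_q$, $z\in W^{1,1}_0(\Omega)$ and $\nabla z\in L^q_w$. Then there are $z_j\in C_c^\infty(\Omega)$ with $\nabla z_j\to\nabla z$ in $L^q_w$.
\end{lemma}

\begin{proof}
If $x\in\Omega$ and $d(x)\le t_0$, then by \eqref{cork} $z$ vanishes on a ball of radius $d(x)/4$ in $B_{2d(x)}(x)$. By \cite[Lemma 7.16]{GT}, for a.e.\ such $x$,
\[
|z(x)|\le C_n\int_{B_{2d(x)}(x)}\frac{|\nabla z(y)|}{|x-y|^{n-1}}\,dy\le C_nd(x)\,\mm(\nabla z)(x).
\]
Let $\psi_j=\min\{1,(jd-1)_+\}$. For large $j$,
\[
|\nabla(\psi_jz)-\nabla z|\le C_n\mm(\nabla z)\chi_{\{0<d\le2/j\}}.
\]
The right-hand side tends to zero in $L^q_w$, by \eqref{buckley} and dominated convergence. Finally, $\psi_jz$ has compact support in $\Omega$. The gradients of its mollifications converge a.e.\ and are dominated by $C_n\mm(\nabla(\psi_jz))$, so they converge in $L^q_w$.
\end{proof}

Let $u$ be a weak solution of \eqref{pde} with $\ff=0$ and $\nabla u\in L^q_w$. Given a bounded field $\bg$ on $\Omega$, let $z\in W^{1,2}_0(\Omega)$ solve $\dv\bA^T\nabla z=\dv\bg$. By Step 2 of the proof of Theorem \ref{main}, $\nabla z=T^*\bg\in L^{q'}_\sigma$. Lemma \ref{dense}, applied to $u$ in $L^q_w$ and to $z$ in $L^{q'}_\sigma$, shows that each function is an admissible test function in the equation of the other. Therefore
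\[
\int\bg\cdot\nabla u=\int\bA^T\nabla z\cdot\nabla u=\int\bA\nabla u\cdot\nabla z=0 .
\]
As $\bg$ is arbitrary, $u=0$. This completes the proof of Theorem \ref{main}.

\end{document}
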